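\documentclass[10pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rb}{\overline\rho}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Fields of Definition and Real Multiplication]{On the Fields of Definition of Abelian Varieties with Real Multiplication}
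\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ribet showed that an abelian variety with real multiplication which is isogenous to its Galois conjugates can be defined, up to isogeny, over a compositum of quadratic fields. We prove the converse: every finite compositum of quadratic fields is the smallest field of definition of infinitely many such varieties. The degrees of these fields are therefore unbounded, in contrast with Elkies' conjecture for elliptic curves. The varieties come from newforms with prescribed inner twists, which we construct by lifting icosahedral mod 2 Galois representations.
\end{abstract}

\maketitle

\section{Introduction}

An abelian variety $A$ over $\overline\Q$ has real multiplication if
\[ F = \End^0(A) = \End(A) \otimes \Q \]
is a totally real field of degree $\dim A$. We call $A$ a real building block if it is also $F$-equivariantly isogenous to each of its Galois conjugates. For example, those of dimension one are the $\Q$-curves without complex multiplication. Elkies \cite{Elkies} proved for $\Q$-curves, and Ribet \cite{Ribet94} in every dimension, that a real building block is isogenous to one defined over a polyquadratic field
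\[ K = \Q\bigl( \sqrt{d_1}, \dots, \sqrt{d_r} \bigr), \qquad [K:\Q] = 2^r. \]

This leaves the converse question: Which fields $K$ are really needed, and is $r$ bounded? A $\Q$-curve which needs a field of degree $2^r$ gives a non-cuspidal, non-CM rational point on an Atkin--Lehner quotient $X_0^*(N)$, where $N$ has at least $r$ prime factors. Elkies conjectured that there are no such points for large $N$, so $r$ should be bounded in dimension one. We show that without a bound on the dimension there is no restriction at all.

\begin{thmA}
Let $K$ be a polyquadratic field. There are infinitely many isogeny classes of real building blocks $A$ with the following property: $A$ is isogenous to an abelian variety defined over a number field $K'$ if and only if $K \subseteq K'$.
\end{thmA}

Our varieties are factors of modular Jacobians. A Dirichlet character $\theta$ is an inner twist of a newform $f = \sum_n a_n q^n$ if some Galois conjugate of $f$ has $p$th coefficient $\theta(p) \, a_p$ for almost all $p$. If $f$ has trivial nebentype, its inner twists form a finite group of quadratic characters. We deduce Theorem A from the following.

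\begin{thmB}
Every finite group of quadratic Dirichlet characters is the group of inner twists of infinitely many newforms of weight 2 with trivial nebentype and without complex multiplication.
\end{thmB}

Earlier examples come from explicit computation. Those of dimension one are found on curves $X_0^*(N)$ of small level, as in \cite{GL} and \cite{BGX}; see \cite{HKL} and \cite{AHS} for the present state of Elkies' conjecture. Building blocks of higher dimension were studied by Pyle \cite{Pyle}, and Quer \cite{Quer} computed their fields of definition for newforms of small level. We know of no earlier construction in which $r$ is unbounded. Ours gives no bound on the level or the dimension.

We obtain the inner twists of $f$ from automorphisms of one completion of its coefficient field. An $\ell$-adic field has only four square classes when $\ell$ is odd, so we must work at $\ell = 2$. The proof uses the lifting method of Ramakrishna \cite{Ram}, in the two-stage form given to it by Fakhruddin, Khare and Patrikis \cite{FKP}. Khare and Ramakrishna \cite{KR} earlier used auxiliary primes to control local coefficient rings. The theorems of \cite{FKP} do not apply here, because they require $\ell$ to be large and prime to the order of the component group, which for us is $\Gal(K/\Q)$. Their first stage rests on the doubling method of \cite{KLR}. We replace it by a reciprocity law which predicts the value of a cocycle at the Frobenius of a prime where that cocycle ramifies. This law comes from the quadratic map attached to a Heisenberg group, a construction of Zarhin \cite{Zarhin} and of Poonen and Rains \cite{PR} which Le Hung and Li \cite{LL} applied to level raising mod 2. Our second stage is an adaptation of the relative deformation theory of \cite{FKP}.

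In section 2 we encode the inner twists in a twisted Galois representation, and we choose a residual representation and local lifts. In section 3 we prove the reciprocity law and use it to lift to any finite level. In section 4 we bound a Selmer group and lift to characteristic zero. In section 5 we apply a modularity theorem and prove Theorems A and B.

\tableofcontents

\section{Twisted Galois Representations}

Fix a polyquadratic field $K$ and a basis $\chi_1, \dots, \chi_r$ of the characters of $\Gal(K/\Q)$. Fix a prime $q_0$ which is congruent to $-1$ modulo 8 and modulo every prime ramified in $K$. Let $\chi_0$ be the character of $\Q(\sqrt{-q_0})$, and put $K^+ = K(\sqrt{-q_0})$. Then $\chi_0$ is trivial locally at 2 and at the primes ramified in $K$. This auxiliary character helps us in section 3, and will not be an inner twist of the final newform. The aim of this section is to set up a lifting problem and solve it locally.

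\subsection{Galois Theory}

We write $G_v \subseteq G_\Q$ for a decomposition group, $c$ for complex conjugation, and $\varepsilon$ for the 2-adic cyclotomic character. The tame quotient of $G_p$ is generated by a Frobenius element $\Fr_p$ and an inertia element $\tau_p$, with $\Fr_p \, \tau_p \, \Fr_p^{-1} = \tau_p^p$. For a finite set $\Sigma$ of places, $G_\Sigma$ is the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$. We use local and global duality as in \cite[Chaps. VII--IX]{NSW}.

Let $k = \mathbb F_4$, let $W$ be its ring of Witt vectors, and let $\omega \in W$ be a primitive cube root of unity. We write $E_{ij}$ for the elementary $2 \times 2$ matrices, and from now on
\[ N = \mat{0}{1}{0}{0}, \qquad U = 1 + N. \]

Let $\cO_0$ be the ring of integers of a 2-adic field with residue field $k$, and let $u_0, \dots, u_r \in \cO_0$ be units with residue 1. They will be chosen in Proposition \ref{local}. Fix their square roots in $\overline\Q_2$, and define functions on $G_\Q$ by
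\[ s_i(g) = \begin{cases} 1 & \text{if $\chi_i(g) = 1$,} \\ \sqrt{u_i} & \text{if $\chi_i(g) = -1$,} \end{cases} \qquad s = s_1 \cdots s_r, \qquad s^+ = s_0 \, s. \]
Both $s(g)^2$ and $\kappa(g,h) = s(g) \, s(h) / s(gh)$ are products of the $u_i$. An \emph{$s$-twisted representation} over a complete local $\cO_0$-algebra $C$ is a continuous map $\rho$ from $G_\Q$, or from some $G_v$, to $GL_2(C)$ such that
\[ \rho(g) \, \rho(h) = \kappa(g,h) \, \rho(gh) \qquad \text{and} \qquad \det \rho = s^2 \, \varepsilon. \]
When $C \subseteq \overline\Q_2$ this says that $s^{-1} \rho$ is a representation with determinant $\varepsilon$, which we call the underlying representation. The same definitions apply to $s^+$.

The residual representation and the adjoint representation of $\rho$ are homomorphisms. Since $\kappa$ is scalar, obstruction theory takes its usual form. The obstruction to lifting across a square-zero ideal is a class in $H^2$ with coefficients in the trace zero matrices, and two lifts differ by a 1-cocycle.

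\subsection{Residual Representation}

Let $T$ consist of $2$, $\infty$, $q_0$, and the primes ramified in $K$. Recall that $SL_2(k) \simeq A_5$.

\begin{proposition} \label{residual}
There is a surjection $\rb: G_\Q \to SL_2(k)$ such that
\begin{enumerate}
\item $\rb |_{G_v}$ and $\chi_0 |_{G_v}$ have the same kernel for $v \in T$; and
\item at every other prime $\rb$ is tame, and the image of inertia has order 1 or 3.
\end{enumerate}
\end{proposition}

\begin{proof}
Mestre \cite{Mestre} proved the following. Let $P \in \Q[x]$ be a monic quintic with square discriminant whose coefficients lie outside a certain hypersurface. Then there is $P_1 \in \Q[x]$ of degree at most 4 such that $P - t \, P_1$ has Galois group $A_5$ over $\Q(t)$, and every nontrivial inertia group is generated by a 3-cycle.

The algebra $\Q \times \Q(\sqrt{-q_0}) \times \Q(\sqrt{-q_0})$ has square discriminant, and the characteristic polynomials of its elements are Zariski dense. So we may choose $P$ to define this algebra. By \cite{Beckmann} there is a finite set of bad primes outside of which the inertia groups of any specialization are generated by powers of 3-cycles. By Hilbert's irreducibility theorem, choose $t \in \Q$ giving the group $A_5$ and close to 0 at the bad primes, at 3, and at the places in $T$. By Krasner's lemma, the local algebras at these places are those defined by $P$.
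\end{proof}

We fix $\rb$, and let $S_1$ be the union of $T$ with the set of primes where $\rb$ ramifies. All involutions in $SL_2(k)$ are conjugate, so we may assume $\rb(c) = U$.

\subsection{Adjoint Representation}

Put $\fg = \mathfrak{sl}_2(k)$. The trace pairing identifies its dual with $\fg^* = \mathfrak{gl}_2(k)/k$, and we write $\langle \cdot, \cdot \rangle_v$ for the $k$-valued local Tate pairing. The scalars lie in $\fg$, and $V = \fg/k$ is a submodule of $\fg^*$. The map
\[ \iota: \fg \to k^2, \qquad \mat{a}{b}{b'}{a} \mapsto \bigl( \sqrt b, \, \sqrt{b'} \bigr) \]
is additive and $SL_2(k)$-equivariant, and it identifies $V$ with $k^2$. Hence $V$ is an irreducible $\mathbb F_2[SL_2(k)]$-module with endomorphism ring $k$.

Let $L$ be the compositum of $\Q^{\ab}$ and the field cut out by $\rb$. Since $A_5$ is perfect, $\Gal(L/\Q) = SL_2(k) \times \Gal(\Q^{\ab}/\Q)$.

\begin{proposition} \label{adjoint} We have the following.
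\begin{enumerate}
\item Let $J$ be a $k$-vector space. An $SL_2(k)$-stable subgroup of $\fg \otimes J$ which maps onto $V \otimes J$ is all of $\fg \otimes J$.
\item Linearly independent classes $\phi_1, \dots, \phi_d \in H^1(G_\Q, \fg^*)$ restrict to a surjection $G_L \to V^d$.
\item The map $H^2(G_\Q, \fg) \to \prod_v H^2(G_v, \fg)$ is injective. For every finite set $S$, the map $H^1(G_\Q, \fg) \to \prod_{v \in S} H^1(G_v, \fg)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $x \in J$ the subgroup in (1) contains some $N \otimes x + 1 \otimes x'$. Subtracting its conjugate by $\diag(\omega, \omega^{-1})$ shows that it contains $N \otimes J$. The conjugates of $N$ generate $\fg$, so (1) follows.

We claim that $H^0$ and $H^1$ of $SL_2(k)$ with coefficients in $\fg^*$ vanish. The matrix $U_b = 1 + b N$ fixes $N$, and acts on the rest of a basis by
\[ E_{11} \mapsto E_{11} + b N, \qquad E_{21} \mapsto E_{21} + b^2 N. \]
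The diagonal torus fixes only $k E_{11}$, so $H^0 = 0$. For $H^1$ we may restrict to the Borel subgroup, which has odd index, and assume that the cocycle $\phi$ vanishes on the torus. Equivariance under the torus gives $\phi(U_b) = \alpha b N + \beta E_{11} + \gamma b^{-1} E_{21}$ for $b \neq 0$. The trace of $\phi$ is a homomorphism, so $\beta = 0$. The relation $U_1^2 = 1$ gives $\gamma = 0$. What remains is the coboundary of $\alpha E_{11}$, which proves the claim.

It follows that $H^1(\Gal(L/\Q), \fg^*) = 0$, so restriction to $G_L$ is injective. The restrictions take values in $V$, because the trace of a cocycle is a character of $G_\Q$. A proper submodule of $V^d$ satisfies a nontrivial $k$-linear relation, and (2) follows. By the Chebotarev density theorem, a class in $H^1(G_\Q, \fg^*)$ which is trivial at almost all places vanishes on $G_L$, and so is zero. Poitou--Tate duality now gives (3).
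\end{proof}

\subsection{Local Lifts}

We now choose the coefficients.

\begin{proposition} \label{local}
We can choose $\cO_0$, of ramification index $e \geq 2$, and $u_0, \dots, u_r$ so that the following hold.
\begin{enumerate}
\item $u_0 - 1$ is a uniformizer, $u_i \equiv 1 \pmod 2$ for $i \geq 1$, and $u_0, \dots, u_r$ are independent modulo squares.
\item For each $v \in S_1$ there is an $s^+$-twisted lift $\rho_v$ of $\rb |_{G_v}$ over $\cO_0$.
\item The representation underlying $\rho_2$ is potentially crystalline with Hodge--Tate weights $0, 1$. For odd $p \in S_1$ the lift $\rho_p$ is tame, and $\rho_p(\tau_p)$ has distinct eigenvalues.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The prime 2.} Put $F' = \Q_2(\sqrt2)$, and let $\eta_d$ denote the character of $\Q_2(\sqrt d)$. The square root of $(2+\sqrt2)(3+\sqrt3)$ generates a quaternion extension of $\Q_2$, which is cyclic of degree 4 over $F'$. Let $\nu$ be a faithful character of this cyclic group. Its conjugate under $G_2$ is $\nu^{-1} = \nu \eta_3$, and its induction to $G_2$ has trivial determinant.

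Normalize class field theory so that $\varepsilon$ is the identity on $\Z_2^\times$. Let $\lambda$ be the Lubin--Tate character of $G_{F'}$ which is the identity on the units of $F'$ and has $\lambda(\sqrt2) = 1$. It restricts to $\varepsilon$ on $\Q_2^\times$. Hence the representation $\varrho$ of $G_2$ induced from $\lambda \nu$ has determinant $\varepsilon$. It is absolutely irreducible and potentially crystalline with weights $0, 1$, and all its eigenvalues have residue 1.

The traces of $\varrho$ lie in $\Q_2(\sqrt2, \sqrt{-1})$ and vanish outside $G_{F'}$. The automorphism which negates $\sqrt{-1}$ and fixes $\sqrt2$ carries $\varrho$ to $\varrho \otimes \eta_3$. Since $\lambda(-\sqrt2) = -1$, the automorphism which negates both carries $\lambda \nu$ to $\eta_5$ times its conjugate under $G_2$, and so carries $\varrho$ to $\varrho \otimes \eta_5$. Therefore
\[ \tr \varrho(g) \in \Q_2 \cdot \sqrt{\delta(g)} \qquad \text{for $g \in G_{F'}$}, \]
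where $\delta(g) = 1, -2, 2, -1$ according as $(\eta_3(g), \eta_5(g)) = (1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$. Modulo squares $\delta$ is a homomorphism. Its kernel fixes every quadratic extension of $\Q_2$, so it lies in $G_K$.

Adjoin to $W[1/2]$ the square roots of $\delta(g)$ for $g \in G_{F'} \cap G_K$. The resulting field $E$ has residue field $k$, and by Kummer theory $\delta$ embeds the image of $G_{F'}$ in $\Gal(K/\Q)$ into $E^\times/E^{\times 2}$. Replace $E$ by a totally ramified extension of large odd degree. Then $\delta$ extends to an injection
\[ \delta: \Gal(K/\Q) \hookrightarrow E^\times / E^{\times 2} \]
which is not surjective.

By \emph{enlarging} $E$ we mean adjoining the square root of a uniformizer whose class is outside the image of $\delta$. Such a uniformizer exists because the uniformizers generate $E^\times$. Enlarging preserves the residue field and the injectivity of $\delta$. It makes old valuations even, and it makes old units congruent to squares modulo 2. So after enlarging twice we may choose $u_1, \dots, u_r \equiv 1 \pmod 2$ such that $s(g)^2$ represents $\delta(g)$ for all $g$.

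Now $s \varrho$ has traces in $E$, so its values span a quaternion algebra over $E$. This algebra splits when we enlarge $E$. By compactness $s \varrho$ is then conjugate to a twisted representation over the integers of $E$. Its reduction is unipotent, so we may assume it is triangular. Enlarge $E$ again, and conjugate by a diagonal matrix whose entries have ratio a uniformizer. The reduction becomes trivial, and this gives $\rho_2$.

\emph{Odd primes ramified in $K$.} For an odd prime $p$ choose the sign with $\pm p \equiv 1 \pmod 4$, and put $w = s^+(\tau_p)^2$ and $b = \pm p \, s^+(\Fr_p)^2$. Consider
\begin{equation} \label{tame}
\tau_p \mapsto \mat{0}{-w}{1}{0}, \qquad \Fr_p \mapsto \mat{x}{\mp w y}{y}{\pm x}, \qquad \text{where} \quad x^2 + w y^2 = b.
\end{equation}
The two matrices commute or anticommute according to the sign, and the first divided by $\sqrt w$ has square $-1$. So \eqref{tame} defines a twisted representation. If $y$ has residue 0, then its reduction sends $\tau_p$ to an involution and $\Fr_p$ to 1.

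Let $p$ be ramified in $K$. Then $w \equiv b \equiv 1 \pmod 2$, and neither involves $u_0$. Let $\pi$ be a uniformizer of $E$ and $e$ the ramification index, which is even. Choose $X \equiv 1 \pmod{\pi^{e/2}}$ with $X^2 \equiv b \pmod{2\pi}$. With $x = X - y$, our equation becomes
\[ \frac{1+w}{2} \, y^2 - X y = \frac{b - X^2}{2}. \]
By Hensel's lemma it has a root $y \equiv 0 \pmod \pi$. We make the reduction trivial by enlarging and conjugating as before. This is the last enlargement, and $\cO_0$ is the ring of integers of the resulting field.

\emph{The prime $q_0$.} Choose $\Fr_{q_0}$ in the kernel of $\chi_0$. Then $b \equiv 1 \pmod 2$ is already defined, while $w = u_0$ is still to be chosen. Start with $x_0 = 1$. As long as the valuation $j$ of $b - x_0^2$ is even and less than $2e$, we can increase it by changing $x_0$. So we may assume that $j' = \min(j, 2e-1)$ is odd, and then $j' \geq 3$. For $y$ of valuation $(j'-1)/2$, the valuation of $2y$ is at least $j'$, with equality when $j' = 2e-1$. Hence we can choose such a $y$ for which $b - x_0^2 - 2 x_0 y$ has valuation exactly $j'$. Put $x = x_0 + y$ and
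\[ u_0 = \frac{b - x^2}{y^2} = -1 + \frac{b - x_0^2 - 2 x_0 y}{y^2}. \]
Then $u_0 - 1$ is a uniformizer, and a conjugate of \eqref{tame} is the required lift. A product of the $u_i$ which involves $u_0$ is not a square modulo $\pi^2$, so (1) holds.

\emph{The remaining places.} At $\infty$ take a conjugate of $c \mapsto \smat{0}{s^+(c)^2}{1}{0}$. At a prime $p$ where inertia has order 3, there is a basis in which $\rb(\tau_p) = \diag(\omega, \omega^{-1})$ and $\rb(\Fr_p)$ is diagonal or antidiagonal. Send $\tau_p$ to $\diag(\omega, \omega^{-1})$, and send $\Fr_p$ to a lift of the same shape with the required determinant.
\end{proof}

\section{Lifting to Finite Level}

We will lift $\rb$ one step at a time. At each step we correct the local behavior by a cocycle which ramifies at one new prime, and the difficulty is to keep control at that prime. The aim of this section is Proposition \ref{finite}, which shows that this can be done.

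\subsection{Reciprocity Law}

Suppose $\rb(g) = U$. For a cocycle $z$ with values in $\fg$ or $\fg^*$ put
\[ \ell_g(z) = \tr \bigl( N \, z(g) \bigr). \]
This is the lower left entry of $z(g)$, and it depends only on the class of $z$. Let $q$ be an odd prime where $\rb$ is unramified and $\rb(\Fr_q) = U$. We write $\ell_q$ for $\ell_{\Fr_q}$, and $z_q$ for the tame cocycle with $z_q(\tau_q) = N$ and $z_q(\Fr_q) = 0$. Similarly we define $z_\infty$ by $z_\infty(c) = N$. These cocycles take values in the line $kN$, so
\begin{equation} \label{pairing}
\langle z_\infty, \phi \rangle_\infty = \ell_c(\phi), \qquad \langle z_q, \phi \rangle_q = \ell_q(\phi).
\end{equation}
The second formula holds whenever the character $g \mapsto \tr(N \phi(g))$ of $G_q$ is unramified.

\begin{proposition} \label{reciprocity}
There are a finite set $S_0 \supseteq S_1$ and maps $Q_v: H^1(G_v, \fg) \to W/4$ with the following properties.
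\begin{enumerate}
\item If $v \notin S_0$ then $Q_v$ vanishes on unramified classes.
\item $\sum_v Q_v(h) = 0$ for every $h \in H^1(G_\Q, \fg)$.
\item Suppose $q \notin S_0$, $q \equiv 1 \pmod 4$, and $\rb(\Fr_q) = U$. If $z(\tau_q) = x N$ then
\[ Q_q(z) = 2 \Bigl( x + \sqrt{x \, \ell_q(z)} \Bigr). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Locally $\rb$ has untwisted lifts to $GL_2(W)$ with determinant $\varepsilon$. At 2 take $\diag(\varepsilon, 1)$. At $q_0$ take \eqref{tame} with $w = 1$, $y = 0$ and $x^2 = -q_0$. At the other ramified places use the formulas above with $s^+ = 1$. So Proposition \ref{adjoint} gives a global lift $\widetilde\rho: G_\Q \to GL_2(W/4)$ with determinant $\varepsilon$. Let $S_0$ be the union of $S_1$ and the ramified primes of $\widetilde\rho$.

The binary icosahedral group embeds in $SL_2(W)$, because $W[1/2] = \Q_2(\sqrt5)$ splits the Hamilton quaternions. It reduces onto $SL_2(k)$ with kernel $\pm 1$. So $\rb$ lifts to $\rho_{\mathrm{ico}}: G_\Q \to SL_2(W)/\pm 1$, and the involutions lift to elements of trace 0. The equation $\widetilde\rho = (1 + 2 \phi_0) \, \rho_{\mathrm{ico}}$ defines a cocycle $\phi_0$ with values in $\fg^*$, unramified outside $S_0$.

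Let $\widetilde V = (W/4)^2$ with the action $\widetilde\rho$, let $C = (W/4)(1)$, and let $[\cdot, \cdot]: \widetilde V \times \widetilde V \to C$ be the determinant pairing. Make $\widetilde V \times C$ a group by
\[ (a, \zeta) \, (a', \zeta') = \bigl( a + a', \ \zeta + \zeta' + [a, a'] \bigr). \]
Its quotient $\mathcal H$ by the central subgroup $2 \widetilde V \times 0$ is a $G_\Q$-equivariant central extension of $k^2$ by $C$. Let $\mathrm{ob}$ be the connecting map from $H^1(k^2)$ to $H^2(C)$, and define
\[ Q_v(z) = \mathrm{inv}_v \, \mathrm{ob}(\iota z) + 2 \, \langle z, \phi_0 \rangle_v. \]
Statement (1) is clear, and (2) is the reciprocity law for the Brauer group.

For (3), put $\Phi = \widetilde\rho(\Fr_q)$ and write its lower left entry as $2y$. Let $a \in \widetilde V$ be a lift of $\iota z(\tau_q) = (\sqrt x, 0)$ with second coordinate 0, and let $a'$ be a lift of $\iota z(\Fr_q)$. Up to sign, $\mathrm{inv}_q \, \mathrm{ob}(\iota z)$ is the value of the relator $\Fr_q \, \tau_q \, \Fr_q^{-1} \tau_q^{-q}$ on the lifts $(a', 0) \Fr_q$ and $(a, 0) \tau_q$ in the semidirect product of $\mathcal H$ with the tame group. Since $\Phi a - q a \in 2 \widetilde V$, this value is
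\[ \bigl( \Phi a, \, 2 [a', a] \bigr) \, (-q a, 0) = \bigl( 0, \ 2 [a', a] - q [\Phi a, a] \bigr) = \Bigl( 0, \ 2 \sqrt{x \, \ell_q(z)} + 2 x y \Bigr), \]
and the sign does not matter. We now compute $\tr \Phi$ in two ways. From $\det \Phi = 1$ and $\det(\Phi - 1) = 2y$ we get $\tr \Phi = 2 + 2y$. On the other hand $\phi_0(\Fr_q)$ and $\rho_{\mathrm{ico}}(\Fr_q)$ both have trace 0, so $\tr \Phi = 2 \, \ell_q(\phi_0)$. Hence $\langle z, \phi_0 \rangle_q = x \, (y+1)$, and (3) follows.
\end{proof}

\subsection{Special Primes}

Put
\[ \cO = \cO_0[\sqrt{u_0}], \qquad \varpi = \sqrt{u_0} - 1, \qquad \pi = u_0 - 1, \qquad \beta = 2 \sqrt{u_0}. \]
Then $\cO$ is a discrete valuation ring with uniformizer $\varpi$ and residue field $k$, in which 2 has valuation $2e$. In this section we work over the order
\[ R = \cO_0 + 2 \cO = \cO_0 \oplus \cO_0 \, \beta, \qquad I_j = R \cap \varpi^j \cO. \]
Its maximal ideal $\fm = (\pi, \beta)$ satisfies $2 \in \fm^2 = \pi \fm$.

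Let $q$ be an odd prime. For $x \in \cO$, let $r_{q,x}$ be the tame representation
\[ \Fr_q \mapsto \mat{q}{1}{0}{1}, \qquad \tau_q \mapsto \mat{1}{x}{0}{1}. \]
A representation of $G_q$ is \emph{special} if it is $GL_2(\cO)$-conjugate to some $r_{q,x}$.

By the Chebotarev density theorem we may choose the following primes outside $S_0$, each with $\rb(\Fr_q) = U$:
\begin{itemize}
\item a prime $q_1 \equiv 1 \pmod 4$ which splits in $K$ and has $\chi_0(q_1) = -1$;
\item a prime $q_2 \equiv 1 \pmod 4$ which splits in $K^+$, and is as large as we please;
\item for each quadratic character $\theta$ which is unramified outside $S_1$ and nontrivial on $G_{K^+}$, a prime $q_\theta$ which splits in $K^+$ and has $\theta(q_\theta) = -1$.
\end{itemize}
Let $S$ be the union of $S_1$ with these primes.

The matrix $\sqrt{u_0} \, r_{q_1,x}(\Fr_{q_1})$ is not scalar modulo $\varpi$. So some $g_1 \in GL_2(\cO)$ conjugates it to the companion matrix
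\[ \mat{0}{-q_1 u_0}{1}{\frac{q_1+1}{2} \, \beta} \in GL_2(R). \]
Since $2 \cO \subseteq R$, the $s^+$-twisted representation $s_0 \, g_1 r_{q_1,x} g_1^{-1}$ is defined over $R$ whenever $x \in 2 \varpi \cO$. We call an $s^+$-twisted lift of $\rb |_{G_v}$ over $R$ \emph{admissible} if it is $GL_2(R)$-conjugate to
\begin{itemize}
\item $\rho_v$, when $v \in S_1$;
\item $s_0 \, g_1 r_{q_1,x} g_1^{-1}$ with $x \in 2 \varpi \cO$, when $v = q_1$;
\item $r_{v,x}$ with $x \in \fm$, for the other $v \in S$;
\item an unramified lift, or else $r_{v,x}$ with $x \in \fm$ and $v$ split in $K^+$, when $v \notin S$.
\end{itemize}

\subsection{Frobenius Elements}

Let $\rho$ be an $s^+$-twisted lift of $\rb$ over a finite quotient $R'$ of $R$. Each $W$-linear derivation $D: R' \to k$ gives a cocycle
\[ \phi_D(g) = D \bigl( \rho(g) \bigr) \, \rb(g)^{-1} \in \fg^*. \]
Differentiating the trace and the determinant gives
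\begin{equation} \label{derivative}
\ell_g(\phi_D) = D \bigl( \tr \rho(g) - \det \rho(g) \bigr) \qquad \text{whenever $\rb(g) = U$.}
\end{equation}
So the values of these cocycles cannot be chosen independently of $\rho$. The next result says that there is no other constraint.

\begin{proposition} \label{frobenius}
Assume that the map $D \mapsto \phi_D \in H^1(G_\Q, \fg^*)$ is injective. Then $\rho(G_{\Q^{\ab}}) = SL_2(R')$. Moreover, let $H \subseteq H^1(G_\Q, \fg^*)$ be a finite-dimensional subspace containing the $\phi_D$, and let $\xi$ be a linear form on $H$ which kills them. Then there is $\sigma \in G_{\Q^{\ab}}$ with $\rho(\sigma) = U$ and $\ell_\sigma |_H = \xi$.
\end{proposition}

\begin{proof}
Let $H_0$ be a complement in $H$ to the classes $\phi_D$, and let $\mathcal N \subseteq G_L$ be the common kernel of the elements of $H_0$. This subgroup is normal in $G_\Q$. We claim that $\rho(\mathcal N)$ is the whole kernel of $SL_2(R') \to SL_2(k)$.

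Write $\fm$ also for the maximal ideal of $R'$. The congruence filtration on $\rho(\mathcal N)$ has $SL_2(k)$-stable graded pieces $P_i \subseteq \fg \otimes \fm^i/\fm^{i+1}$. By Proposition \ref{adjoint}(1), it suffices to show that $P_i$ maps onto $V \otimes \fm^i/\fm^{i+1}$. For $i = 1$ this follows from Proposition \ref{adjoint}(2), because the derivations form the dual of $\fm/\fm^2$. For the inductive step, choose $g \in \ker \rb$ with $\chi_0(g) = -1$, and write $\rho(g) = 1 + Y$. The determinant shows that $\tr Y \equiv \pi \pmod{\fm^2}$. For $X$ of trace zero in characteristic 2, the Cayley--Hamilton identity gives $YX - XY = (\tr Y) \, X$ modulo scalars. So taking commutators with $\rho(g)$ shows that $P_{i+1}$ contains $\pi P_i$ modulo scalars. Since $\fm^{i+1} = \pi \fm^i$, the claim follows, and with it the first assertion.

Choose $\sigma \in G_{\Q^{\ab}}$ with $\rb(\sigma) = U$. By Proposition \ref{adjoint}(2) we may multiply it by an element of $G_L$ so that $\ell_\sigma = \xi$ on $H_0$. We may then multiply it by an element of $\mathcal N$ so that $\rho(\sigma) = U$. Now $\ell_\sigma(\phi_D) = 0$ by \eqref{derivative}.
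\end{proof}

\subsection{Inductive Construction}

\begin{proposition} \label{finite}
For every $j \geq 1$ there is an $s^+$-twisted lift $\rho^{(j)}: G_\Q \to GL_2(R/I_j)$ of $\rb$ whose restriction to each $G_v$ is the reduction of an admissible lift, and which satisfies $\rho^{(j)}(G_{\Q^{\ab}}) = SL_2(R/I_j)$.
\end{proposition}

\begin{proof}
Take $\rho^{(1)} = \rb$, and suppose that $\rho^{(j)}$ has been constructed. We may assume that $I_j \neq I_{j+1}$. Then $j \geq 2$, and $I_j/I_{j+1}$ is a line over $k$. Let $\mu \in I_j$ generate it, and put $R' = R/I_{j+1}$.

By Proposition \ref{adjoint}(3), $\rho^{(j)}$ has a twisted lift $\rho$ over $R'$, which we may choose to be the reduction of an admissible lift at each $v \in S$. Let $\Sigma$ be a finite set containing $S$, $S_0$, and the ramified primes of $\rho$. For $v \in \Sigma$, call a class $y_v \in H^1(G_v, \fg)$ \emph{good} if $(1 + \mu \, y_v) \, \rho |_{G_v}$ is the reduction of an admissible lift. Good classes exist at every $v \in \Sigma$, and 0 is good at $v \in S$. There is more freedom at three places:
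\begin{itemize}
\item Every multiple of $z_\infty$ is good, because it arises from conjugating by a matrix $1 + \mu \, a E_{11}$.
\item Every multiple of $z_{q_2}$ is good, because it arises from changing $x$.
\item For the same reason every multiple of $z_{q_1}$ is good, provided that $j \geq 2e+1$.
\end{itemize}

\emph{The classes $\phi_D$.} The derivations $R \to k$ have a basis $D_1, D_2$ dual to $\pi, \beta$. The element $\beta - 2 = 2 \varpi$ has valuation $2e+1$. Hence the derivations of $R'$ are spanned by $D_1$ if $j \leq 2e$, and by $D_1$ and $D_2$ if $j \geq 2e+1$.

At $q = q_1$ or $q_2$, the matrices $\rho(\Fr_q)$ and $\rho(\tau_q \Fr_q)$ have the same trace and determinant. So \eqref{derivative} shows that the character $\tr(N \phi_D)$ of $G_q$ is unramified. Now \eqref{pairing} and \eqref{derivative} give
\begin{align*}
\langle z_\infty, \phi_D \rangle_\infty &= D \bigl( u_0 \, s(c)^2 \bigr) = D(\pi), \\
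\langle z_{q_1}, \phi_D \rangle_{q_1} &= D \bigl( \tfrac{q_1+1}{2} \, \beta - q_1 u_0 \bigr) = D(\beta) + D(\pi), \\
\langle z_{q_2}, \phi_D \rangle_{q_2} &= D(1) = 0.
\end{align*}
The first two lines show that $D \mapsto \phi_D$ is injective. They also show that, by adjusting $y_\infty$ and (if $j \geq 2e+1$) $y_{q_1}$, we can choose good classes $y_v$ such that the linear form
\[ \xi(\phi) = \sum_{v \in \Sigma} \langle y_v, \phi \rangle_v \qquad \text{on} \quad H = H^1(G_\Sigma, \fg^*) \]
kills every $\phi_D$. By the third line this remains true with $y_{q_2} = x \, z_{q_2}$ for any $x \in k$. We fix $y_v$ for $v \neq q_2$ and let $x$ vary.

\emph{The new prime.} For each $x$, Proposition \ref{frobenius} and the Chebotarev density theorem give a prime $q \notin \Sigma$ which splits in $K^+$, is congruent to 1 modulo 4 and modulo $I_{j+1}$, and satisfies
\[ \rho(\Fr_q) = U, \qquad \ell_q |_H = \xi. \]
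Thus $\sum_{v \in \Sigma} \langle y_v, \phi \rangle_v + \langle z_q, \phi \rangle_q = 0$ for all $\phi \in H$. By Poitou--Tate duality there is a class $h \in H^1(G_{\Sigma \cup \{q\}}, \fg)$ which restricts to $y_v$ for all $v \in \Sigma$ and has $h(\tau_q) = N$. Proposition \ref{reciprocity} gives
\[ \sum_{v \in \Sigma, \ v \neq q_2} Q_v(y_v) + 2x + 2 \Bigl( 1 + \sqrt{\ell_q(h)} \Bigr) = 0. \]
Although $q$ and $h$ depend on $x$, this shows that $x + \sqrt{\ell_q(h)}$ does not. So we may choose $x$ such that $\ell_q(h) = 0$.

Put $\rho^{(j+1)} = (1 + \mu h) \, \rho$. It has admissible lifts at the places in $\Sigma$, and it is unramified outside $\Sigma \cup \{q\}$. It sends $\tau_q$ to $1 + \mu N$. It sends $\Fr_q$ to a lift $\Phi$ of $U$ with determinant 1 and trace $2 + \mu \, \ell_q(h) = 2$. Let $e_2$ be the second standard basis vector. In the basis $(\Phi - 1) e_2, \, e_2$, the restriction to $G_q$ is the reduction of $r_{q,\mu}$, which is admissible. Finally, the computation of the $\phi_D$ above applies equally to $\rho^{(j+1)}$, so Proposition \ref{frobenius} gives the statement about its image.
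\end{proof}

\section{Lifting to Characteristic Zero}

The lifts in the last section acquire a new ramified prime at every step. We therefore stop at a large level $n$ and continue by another method, which follows the strategy of \cite{FKP}. Since $\sqrt{u_0} \in \cO$, the map
\[ \rho_{\ast} = s_0^{-1} \rho^{(n)}: G_\Q \to GL_2(\cO/\varpi^n) \]
is an $s$-twisted representation. Let $\Sigma$ be the union of $S$ and the ramified primes of $\rho_\ast$. For $v \in \Sigma$ we now write $\rho_v$ for the $s$-twisted lift of $\rho_\ast |_{G_v}$ over $\cO$ obtained by dividing an admissible lift by $s_0$. For $v \in S_1$ its conjugacy class does not depend on $n$. Every other $v \in \Sigma$ splits in $K$, and $\rho_v$ is special there.

For $M \leq n$ put
\[ \fg_M = \mathfrak{sl}_2(\cO/\varpi^M), \qquad \fg_M^* = \bigl( \mathfrak{gl}_2(\cO/\varpi^M) / \text{scalars} \bigr)(1), \]
with the action given by $\rho_\ast$. The constants $a$ and $m$ below are independent of $n$, which will be chosen last.

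\subsection{Local Charts}

Put $d_2 = 4$, $d_\infty = 2$, and $d_v = 3$ for all other $v$.

\begin{proposition} \label{charts}
There is an integer $a \geq 0$ such that for each $v \in \Sigma$ there is an $s$-twisted representation $\Theta_v: G_v \to GL_2(\cO[[t_1, \dots, t_{d_v}]])$ with the following properties.
\begin{enumerate}
\item $\Theta_v \equiv \bigl( 1 + \varpi^a \sum_i t_i \, z_{v,i} \bigr) \rho_v$ modulo $(t_1, \dots, t_{d_v})^2$. Here the cocycles $z_{v,i}: G_v \to \mathfrak{sl}_2(\cO)$ are linearly independent modulo $\varpi$, and their span $Z_v$ contains the coboundaries.
\item For $t \in (\varpi \cO)^{d_v}$, the specialization $\Theta_v(t)$ is special if $v \notin S_1$. If $v = 2$, its underlying representation is potentially crystalline with weights $0, 1$.
\item If $\rho_q = r_{q,0}$, then $Z_q$ is spanned by the cocycle $z_q: \tau_q \mapsto N, \ \Fr_q \mapsto 0$ together with the unramified cocycles $z$ such that $\tr \bigl( z(\Fr_q) \, \rho_q(\Fr_q) \bigr) = 0$.
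\end{enumerate}
\end{proposition}

\begin{proof}
We may increase $a$ by rescaling $t$, and conjugation does not affect it. So it suffices to treat each $v \in S_1$ separately, and to treat the special primes with $a = 0$.

For $\rho_q = r_{q,x}$, let $\Theta_q$ be the conjugate of $r_{q,x+t_3}$ by $1 + t_1 E_{11} + t_2 E_{21}$. Put $\Phi = \rho_q(\Fr_q)$. Its centralizer is $\cO[\Phi]$, and the same holds modulo $\varpi$. The matrices $E_{11}$ and $E_{21}$ span a complement to $\cO[\Phi]$, and the coboundary of an element of $\cO[\Phi]$ is a multiple of $z_q$. Also $1 - \mathrm{Ad} \, \Phi$ maps $\mathfrak{gl}_2(\cO)$ onto the annihilator of $\cO[\Phi]$ under the trace pairing. This gives all three statements.

Let $v \in S_1$, and let $\mathcal X$ be the rigid generic fiber of the ring classifying $s$-twisted lifts of $\rb |_{G_v}$. After we adjoin the $\sqrt{u_i}$, division by $s$ identifies $\mathcal X$ with the usual space of framed lifts with determinant $\varepsilon$. For $v = \infty$ it is smooth of dimension 2. For odd $p$, the inertia invariants in $\mathrm{ad}^0 \rho_p \otimes \Q$ form a line on which $\Fr_p$ acts by $\pm 1$. So $H^2(G_p, \mathrm{ad}^0 \rho_p \otimes \Q) = 0$ by duality, and $\mathcal X$ is smooth of dimension 3 at $\rho_p$.

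For $v = 2$, fix a finite Galois extension of $\Q_2$ containing $K$ over which $\rho_2$ becomes crystalline. By \cite[Theorem 3.3.8]{Kisin08}, the framed lifts which become crystalline over this field with weights $0, 1$ form a smooth closed subspace of dimension 5. It is stable under unramified twists, so fixing the determinant gives a smooth space of dimension 4. This subspace is also stable under the twists by $\chi_1, \dots, \chi_r$, so it descends to $\mathcal X$. We replace $\mathcal X$ by it.

In each case the tangent space of $\mathcal X$ at $\rho_v$ is a space of cocycles containing the coboundaries. Let $Z_v$ consist of its integral elements. A small polydisc about $\rho_v$, in suitable linear coordinates, gives $\Theta_v$.
\end{proof}

Suppose $t \equiv 0 \pmod{\varpi^b}$ and $t' \equiv 0 \pmod{\varpi^{b'}}$ with $b' \geq b \geq 1$. Then Taylor expansion gives
\begin{equation} \label{taylor}
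\Theta_v(t + t') \equiv \Bigl( 1 + \varpi^a \sum_i t_i' \, z_{v,i} \Bigr) \Theta_v(t) \pmod{\varpi^{b+b'}}.
\end{equation}

\subsection{Selmer Groups}

Let $Z_{v,M} = Z_v/\varpi^M$, viewed as a module of cocycles with values in $\fg_M$, and let $L_{v,M}$ be its image in $H^1(G_v, \fg_M)$. Define
\begin{align*}
X(M) &= \bigl\{ \psi \in Z^1(G_\Sigma, \fg_M) : \text{$\psi |_{G_v} \in Z_{v,M}$ for all $v \in \Sigma$} \bigr\}, \\
Y(M) &= \bigl\{ \phi \in H^1(G_\Sigma, \fg_M^*) : \text{$\phi |_{G_v} \in L_{v,M}^\perp$ for all $v \in \Sigma$} \bigr\}.
\end{align*}
We have $\# L_{v,M} = 4^{M(d_v - 3)} \, \# H^0(G_v, \fg_M)$, $\sum_v (d_v - 3) = 0$, and $H^0(G_\Q, \fg_M^*) = 0$. So the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\begin{equation} \label{balance}
\# X(M) = 4^{3M} \, \# Y(M).
\end{equation}
For $M' \leq M$, multiplication by $\varpi^{M-M'}$ on coefficients identifies
\begin{equation} \label{torsion}
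X(M') = X(M)[\varpi^{M'}], \qquad Y(M') = Y(M)[\varpi^{M'}].
\end{equation}
The first equality holds because the $z_{v,i}$ are independent modulo $\varpi$. The second holds because $\fg^*$ has no invariants and $L_{v,M} \to L_{v,M'}$ is surjective.

Call a prime $q \notin \Sigma$ \emph{auxiliary} if it splits in $K^+$, is congruent to 1 modulo $\varpi^n$, and has $\rho_\ast(\Fr_q) = U$. We may add such a prime to $\Sigma$ with $\rho_q = r_{q,0}$, and Proposition \ref{charts} remains true. As before we write $\ell_q(z) = \tr(N z(\Fr_q))$.

\begin{proposition} \label{detect}
There is an integer $m_0 \geq 1$, depending only on $R$, with the following property. Let $m_0 < M \leq n$. Suppose that neither $\psi \in H^1(G_\Sigma, \fg_M)$ nor $\phi \in H^1(G_\Sigma, \fg_M^*)$ is killed by $\varpi^{M-1}$. Then there is an auxiliary prime $q$ such that both $\ell_q(\psi)$ and $\ell_q(\phi)$ have valuation at most $m_0$.
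\end{proposition}

\begin{proof}
The group $SL_2(R)$ is a compact 2-adic Lie group with semisimple Lie algebra. By \cite{Lazard} and Whitehead's lemma, its cohomology with coefficients in $\mathfrak{sl}_2(\cO)$ or $\mathfrak{gl}_2(\cO)/\cO$ is finitely generated over $\Z_2$, and is finite in degrees 0 and 1. Hence a fixed power of $\varpi$ kills its $H^0$ and $H^1$ with coefficients in $\fg_M$ or $\fg_M^*$, for all $M$. Let $L_n$ be the extension of $\Q^{\ab}$ cut out by $\rho_\ast$; its Galois group is $SL_2(R/I_n)$. By inflation and restriction, some $\varpi^{m_1}$ with $m_1$ depending only on $R$ kills $H^1(\Gal(L_n/\Q), \fg_M)$ and $H^1(\Gal(L_n/\Q), \fg_M^*)$. Put $m_0 = m_1 + 2e$.

Each of $\psi$ and $\phi$ now takes some value on $G_{L_n}$ which is not divisible by $\varpi^{m_1+1}$. The set of its values is stable under conjugation by $SL_2(R)$. The lower left entries of the conjugates of a matrix $(x_{ij})$ generate a group containing $x_{21}$, $x_{12}$, and $x_{11} - x_{22}$. Hence the homomorphisms
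\[ \gamma \mapsto \tr \bigl( N \psi(\gamma) \bigr), \qquad \gamma \mapsto \tr \bigl( N \phi(\gamma) \bigr) \]
from $G_{L_n}$ to $\cO/\varpi^{m_0+1}$ are nonzero. Conjugating by $\diag(\omega, \omega^{-1})$ shows that their images are stable under multiplication by $\omega$. So their kernels have index at least 4.

Choose $\sigma \in G_{\Q^{\ab}}$ with $\rho_\ast(\sigma) = U$. The elements $\gamma \in G_{L_n}$ for which $\ell_{\gamma\sigma}(\psi)$ or $\ell_{\gamma\sigma}(\phi)$ is divisible by $\varpi^{m_0+1}$ lie in the union of one coset of each kernel. These cosets cannot cover $G_{L_n}$. Choose $\gamma$ outside them, and apply the Chebotarev density theorem to $\gamma\sigma$.
\end{proof}

\begin{proposition} \label{selmer}
Put $m = 2 m_0$, and suppose $n > m$. After adding finitely many auxiliary primes to $\Sigma$, the group $Y(M)$ is killed by $\varpi^m$ for every $M \leq n$.
\end{proposition}

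\begin{proof}
By \eqref{torsion} it suffices to treat $M = m+1$. Suppose that some $\phi \in Y(M)$ is not killed by $\varpi^m$. We will add a prime which makes $Y(M)$ smaller; this can happen only finitely often.

By \eqref{balance} and \eqref{torsion},
\[ \# \, \varpi^m X(M) = \frac{\# X(M)}{\# X(m)} = 4^3 \, \frac{\# Y(M)}{\# Y(m)} > 4^3. \]
The module of coboundaries has three generators, so at most $4^3$ of its elements are killed by $\varpi$. Hence there is $\psi \in X(M)$ whose class is not killed by $\varpi^m$. Choose $q$ by Proposition \ref{detect}, and let $Y'$ be the group $Y(M)$ for $\Sigma \cup \{q\}$.

By global reciprocity, every element of $Y'$ is orthogonal to $\psi$ at $q$. By Proposition \ref{charts}(3), it is also orthogonal to the unramified classes killed by $\ell_q$. These classes and $\psi$ span a submodule of index at most $4^{m_0}$ in the unramified cohomology. So the classes in $Y'$ which are unramified at $q$ form a subgroup of index at most $4^{m_0}$. They lie in $Y(M)$ and are orthogonal to $z_q$, so they are killed by $\ell_q$. The kernel of $\ell_q$ on $Y(M)$ has index at least $4^{M-m_0}$. Therefore
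\[ \# Y' \leq 4^{2 m_0 - M} \, \# Y(M) < \# Y(M). \qedhere \]
\end{proof}

\subsection{Successive Approximation}

\begin{theorem} \label{lift}
There is an $s$-twisted lift $\rho: G_\Q \to GL_2(\cO)$ of $\rb$ such that
\begin{enumerate}
\item $\rho$ is unramified outside a finite set $\Sigma \supseteq S$;
\item $s^{-1} \rho$ is potentially crystalline at 2 with Hodge--Tate weights $0, 1$; and
\item every prime in $\Sigma - S_1$ splits in $K$, and $\rho$ is special there.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $n > 4m + 2a$, enlarge $\Sigma$ as in Proposition \ref{selmer}, and put $M = 2m+1$. Consider the groups
\[ \ker \Bigl[ H^2(G_\Sigma, \fg_M) \to \bigoplus_{v \in \Sigma} H^2(G_v, \fg_M) \Bigr], \quad \mathrm{coker} \Bigl[ H^1(G_\Sigma, \fg_M) \to \bigoplus_{v \in \Sigma} \frac{H^1(G_v, \fg_M)}{L_{v,M}} \Bigr]. \]
By Poitou--Tate duality they are dual to a subgroup and a quotient of $Y(M)$. So both are killed by $\varpi^m$.

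Let $j \geq n$. Suppose we have an $s$-twisted representation of $G_\Sigma$ over $\cO/\varpi^j$ which is congruent to $\rho_\ast$ modulo $\varpi^{n-2m}$, and whose restriction to $G_v$ for each $v \in \Sigma$ is the reduction of some $\Theta_v(t_v)$ with $t_v \equiv 0 \pmod{\varpi^{n-2m-a}}$. For $j = n$ we may take $\rho_\ast$. Lift this representation to a continuous map $\widehat\rho: G_\Sigma \to GL_2(\cO)$ with determinant $s^2 \varepsilon$, and write
\[ \widehat\rho(g) \, \widehat\rho(h) = \bigl( 1 + \varpi^j o(g,h) \bigr) \kappa(g,h) \, \widehat\rho(gh), \qquad \widehat\rho \, |_{G_v} = (1 + \varpi^j w_v) \, \Theta_v(t_v). \]
Modulo $\varpi^M$ the cochains $o$ and $w_v$ take values in $\fg_M$, the cochain $o$ is a 2-cocycle, and $o |_{G_v} = d w_v$.

The bound on the kernel gives a global cochain $b_1$ with $\varpi^m o = d b_1$. Then each $\varpi^m w_v - b_1$ is a local cocycle. The bound on the cokernel gives a global cocycle $b_2$ with $\varpi^m (\varpi^m w_v - b_1) - b_2 \in Z_{v,M}$ for all $v \in \Sigma$. With $b = \varpi^m b_1 + b_2$ we have
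\[ \varpi^{2m} o = db, \qquad \varpi^{2m} w_v - b = y_v \in Z_{v,M}. \]
Since $2(j - 2m) \geq j+1$, the map $(1 - \varpi^{j-2m} b) \, \widehat\rho$ is an $s$-twisted representation modulo $\varpi^{j+1}$. Its restriction to $G_v$ is $(1 + \varpi^{j-2m} y_v) \, \Theta_v(t_v)$. We have
\[ (n - 2m - a) + (j - 2m - a) \geq j+1, \]
so by \eqref{taylor} this restriction is the reduction of $\Theta_v(t_v + t_v')$ for some $t_v' \equiv 0 \pmod{\varpi^{j-2m-a}}$.

We have passed from $j$ to $j+1$ without changing the representation modulo $\varpi^{j-2m}$. Hence the representations and the parameters $t_v$ converge as $j \to \infty$. The limit $\rho$ restricts to a specialization of $\Theta_v$ at each $v \in \Sigma$, and Proposition \ref{charts}(2) finishes the proof.
\end{proof}

\section{Modular Abelian Varieties}

We now return to the problems in the introduction. The twisting function $s$ produces the inner twists that we want, and the special primes exclude all others.

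\subsection{Inner Twists}

The following is a more precise form of Theorem B.

\begin{theorem} \label{twists}
Let $K$ be a polyquadratic field. There are infinitely many newforms $f$ of weight 2, with trivial nebentype and without complex multiplication, whose inner twists are exactly the characters of $\Gal(K/\Q)$. We may arrange that an arbitrarily large prime divides the level of $f$ exactly once.
\end{theorem}

\begin{proof}
Let $\rho$ be as in Theorem \ref{lift}. The representation $s^{-1} \rho$ is finitely ramified and has determinant $\varepsilon$. It is potentially Barsotti--Tate at 2 by \cite[Corollary 2.2.6]{Kisin06}. Its residual representation $\rb$ has nonsolvable image, and is modular by Serre's conjecture \cite{KW}. Kisin's theorem \cite[Theorem 0.1]{Kisin09} states that a 2-adic representation with these properties is modular. So $s^{-1} \rho$ comes from a newform $f = \sum_n a_n q^n$ of weight 2 and trivial nebentype. It does not have complex multiplication, because $\rb$ has image $A_5$.

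By Proposition \ref{local}(1), the units $u_1, \dots, u_r$ remain independent modulo squares in $\cO$. So for $1 \leq i \leq r$ there is an automorphism $\sigma_i$ of $\overline\Q_2$ which fixes $\cO$, negates $\sqrt{u_i}$, and fixes the other $\sqrt{u_{i'}}$. It sends $s$ to $\chi_i \, s$. Hence for almost all $p$,
\[ \sigma_i(a_p) = \sigma_i \left( \frac{\tr \rho(\Fr_p)}{s(\Fr_p)} \right) = \chi_i(p) \, a_p. \]
Thus every character of $\Gal(K/\Q)$ is an inner twist.

For the converse we use local-global compatibility \cite{Carayol}. Let $q \in \Sigma - S_1$. If $\rho$ were unramified at $q$ we would have $a_q = q+1$, contrary to the Weil bound. So $q$ divides the level exactly once, and $a_q = \pm 1$. This applies in particular to $q_2$, which can be arbitrarily large.

Let $\theta$ be an inner twist, so that the newform attached to $f \otimes \theta$ is a Galois conjugate of $f$. Comparing determinants shows that $\theta^2 = 1$. At a prime outside $S_1$ the level of $f$ has exponent at most 1, and a ramified quadratic twist would have exponent 2. So $\theta$ is unramified outside $S_1$. At $q \in \Sigma - S_1$ the coefficient $a_q = \pm 1$ is rational, so $\theta(q) = 1$. By the choice of the primes $q_\theta$, the character $\theta$ is trivial on $G_{K^+}$. Since $\Fr_{q_1}$ generates $\Gal(K^+/K)$, it is trivial on $G_K$.
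\end{proof}

Here is one consequence. Koo, Stein and Wiese \cite{KSW} studied when a single $a_p$ generates the coefficient field $E_f$. For the forms above, the inner twists give a group $(\Z/2)^r$ of automorphisms of $E_f$ which multiplies each $a_n$ by a sign. So $E_f$ cannot be generated by fewer than $r$ of the Fourier coefficients, and $r$ is arbitrary.

\subsection{Fields of Definition}

Let $f$ be as in Theorem \ref{twists}. Let $A_f$ be the associated abelian variety over $\Q$, which has dimension $[E_f:\Q]$, and let $\mathcal E$ be its endomorphism algebra over $\overline\Q$. We recall the following from \cite[\S 5]{Ribet80}. The algebra $\mathcal E$ is central simple over a subfield $F$ of $E_f$, and $E_f$ is its own centralizer in $\mathcal E$. As an $E_f$-vector space, $\mathcal E$ is a sum of lines on which $G_\Q$ acts through the inner twists of $f$. In our case $E_f$ is totally real, and the kernel of the action on $\mathcal E$ is $G_K$.

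\begin{proof}[Proof of Theorem A]
All endomorphisms of $A_f$ are defined over $K$. So $A_f$ is isogenous over $K$ to a power $A^d$ of an absolutely simple variety $A$, and $\Delta = \End^0(A)$ is a division algebra with center $F$. Write $[\Delta:F] = t^2$. Then $[E_f:F] = d \, t$, so $\dim A = t \, [F:\Q]$.

The prime $q_2$ divides the level exactly once, so $A_f$ and $A$ have purely toric reduction above $q_2$. The algebra $\Delta$ acts on the rational character group of the torus, whose dimension is $\dim A$. Hence $t^2 \, [F:\Q]$ divides $t \, [F:\Q]$, and $t = 1$. So $A$ has real multiplication by $F$. Both $A_f$ and the action of $F$ on it are defined over $\Q$, so $A$ is $F$-equivariantly isogenous to each of its conjugates. Thus $A$ is a real building block defined over $K$.

Suppose that $A'$ is defined over a number field $K'$ and is isogenous to $A$ over $\overline\Q$. The space $\mathcal M = \Hom_{\overline\Q}(A', A_f) \otimes \Q$ is a faithful $\mathcal E$-module. It has dimension $d$ over $F$, so it is a line over $E_f$. The group $G_{K'}$ acts on this line $E_f$-linearly through a finite quotient, and hence by signs. It follows that $G_{K'}$ acts trivially on $\mathcal E \subseteq \End(\mathcal M)$. Therefore $K \subseteq K'$.

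Finally, a given isogeny class has potentially good reduction at all but finitely many primes. Since $q_2$ is arbitrarily large, we obtain infinitely many classes.
\end{proof}

\end{document}
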